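# Blow-up of small solutions of anisotropic wave equations whose light cones cross or touch

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study two waves with different light cones, coupled by bilinear forms in their first derivatives and without self-interaction. We prove that arbitrarily small smooth data can blow up.

In two dimensions this happens for generic couplings as soon as the cones cross. It happens even for Klainerman's null forms $Q_{\mu\nu}$, and although there are no space-time resonances at nonzero frequencies. The singularity is produced by an infinite sequence of pulses that amplify one another along a common ray. The same mechanism gives blow-up in three dimensions once one wave loses a logarithm of decay.

For tangent cones in three dimensions, the geometry of uniaxial crystals, we prove blow-up by time $e^{C/\varepsilon}$ for an open set of couplings. Hence the null structure in X. Wang's global existence theorem cannot be dropped.

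**Contents.** 1. Introduction. 2. An induction divided into two propositions. 3. Energy estimates and the first amplifier. 4. Adding one pulse. 5. The tangential case.

## 1. Introduction

### 1.1. Motivation and set-up

Light in a crystal propagates along two different cones. Which small solutions of such anisotropic nonlinear systems are global, and which blow up? The question goes back to John and Klainerman; see the account in Wang [17]. The basic model is

$$
\Box_a u_a=Q_a(\partial u_1,\partial u_2),\quad a=1,2,\qquad 
\Box_1=\partial_t^2-\Delta,\quad \Box_2=\partial_t^2-\sum_{i=1}^d c_i^2\partial_{x_i}^2 . \tag{1.1}
$$

Here $d\in\{2,3\}$, $c_i>0$, $\partial=(\partial_t,\nabla)$, the unknowns are real, and $Q_1,Q_2$ are real bilinear forms. We write $T_*$ for the lifespan of the smooth solution. If $T_*<\infty$, then $\int_0^{T_*}\|\partial u\|_\infty dt=\infty$.

The ray $x=tv$ lies on both light cones if $|v|^2=\sum v_i^2/c_i^2=1$. The conormals of the two cones along this *common ray* are

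$$
\zeta_a=(1,-\xi_a),\qquad \xi_1=v,\quad \xi_2=(v_i/c_i^2)_i .
$$

The cones are *tangent* along the ray if $\zeta_1=\zeta_2$, and they *cross* otherwise. A tangent ray exists exactly when some $c_i=1$. A crossing ray exists exactly when $\min c_i<1<\max c_i$.

### 1.2. Previous results

For a single cone in three dimensions, John [8] showed that quadratic self-interactions cause blow-up of small solutions; see [11] for a recent theorem of this type. Klainerman [9] and Christodoulou [3] proved global existence under the null condition. Lindblad and Rodnianski [13] introduced the weak null condition, whose model is $\Box\phi=0$, $\Box\psi=(\partial_t\phi)^2$.

For round cones of different speeds in three dimensions, quadratic derivative interactions between different waves need no null condition [16, 18]. Ohta's blow-up example [15] for different speeds uses an undifferentiated unknown.

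The anisotropic results are global existence theorems.

- Liess [12] treated crystal optics with nonlinearities of high order.
- Anderson [2] treated crossing cones in the plane with cubic couplings.
- Klainerman and Wang [10] treated cubic couplings in three dimensions.
- Wang [17] treated the quadratic system (1.1) for nested tangent cones in three dimensions, with $c_1=1$. His couplings are $\partial_tu_1\partial_tu_2-\partial_{x_1}u_1\partial_{x_1}u_2$ plus products of transverse derivatives.

In [17] the null structure is motivated by a one-dimensional model, but its necessity is not proved. Crossing is regarded there as the easier geometry, because it has no space-time resonances in the sense of [5]. We know of no earlier small-data blow-up theorem for (1.1) with distinct cones.

### 1.3. The main results

**Theorem 1.1 (crossing cones in the plane).** *Let $d=2$. Assume that along some crossing ray*

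$$
Q_1(\zeta_1,\zeta_2)\,Q_2(\zeta_1,\zeta_2)\neq0. \tag{1.2}
$$

*For every $N$ there is $C$ such that, for every small $\varepsilon>0$, there are $C^\infty$ data for (1.1), supported in the unit ball and of $H^N$ norm at most $\varepsilon$, for which*

$$
T_*\le C\varepsilon^{-2}\log^2(1/\varepsilon),\qquad \sup_{t<T_*}\|\partial u(t)\|_{L^2}\le C\varepsilon .
$$

**Theorem 1.2 (crossing cones in space).** *Let $d=3$. Assume that (1.2) holds along some crossing ray, with $Q_2(\zeta_1,\zeta_2)>0$. Consider*

$$
\Box_1\phi=0,\qquad \Box_1u_1=(\partial_t\phi)^2+Q_1(\partial u_1,\partial u_2),\qquad \Box_2u_2=Q_2(\partial u_1,\partial u_2). \tag{1.3}
$$

*For every $N$ there is $C$ such that, for every small $\varepsilon>0$, there are $C^\infty$ data, supported in the unit ball and of $H^N$ norm at most $\varepsilon$, for which $T_*\le e^{C/\varepsilon^2}$.*

**Theorem 1.3 (tangent cones).** *Let $d\in\{2,3\}$ and $c_1=1$. There is $\vartheta>0$ with the following property. Suppose that*

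$$
Q_a(\partial u_1,\partial u_2)=\beta_a\big(\partial_tu_1\partial_tu_2+R_a(\partial u_1,\partial u_2)\big),
$$

*where $\beta_1\beta_2\ne0$ and the bilinear forms $R_a$ have norm at most $\vartheta$. Then for every small $\varepsilon>0$ there are data $f\in C_c^\infty$ for (1.1) with*

$$
|\nabla^jf(x)|\le C_j\,\varepsilon\, e^{-c|x|}\quad(j\ge0),\qquad T_*\le e^{C/\varepsilon}.
$$

*The positive constants $c,C,C_j$ do not depend on $\varepsilon$.*

*Remark 1.1.* For $c_1<1<c_2$, Theorem 1.1 applies to

$$
\Box_1u_1=\Box_2u_2=\partial_{x_1}u_1\,\partial_{x_2}u_2-\partial_{x_2}u_1\,\partial_{x_1}u_2 ,
$$

since this form equals $v_1v_2(c_2^{-2}-c_1^{-2})\neq0$ on $(\zeta_1,\zeta_2)$. It is a null form for every metric.

The system also has no space-time resonance at nonzero frequencies. Two inputs with the same group velocity have frequencies $s_1\zeta_1$ and $s_2\zeta_2$. By (2.1) below, their sum is characteristic for $\Box_1$ or $\Box_2$ only if $s_1s_2=0$. So the null condition and non-resonance together do not give global existence. In particular, Anderson's theorem does not extend from cubic to quadratic couplings.

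*Remark 1.2.* Without $Q_1,Q_2$, the system (1.3) is the weak null model together with a free wave, and all its solutions are global. Theorem 1.2 shows that a transversal coupling, even by null forms, can destroy this stability.

*Remark 1.3.* The data of Theorem 1.3 are $O(\varepsilon)$ in the norms of [17]. Thus the theorem of [17] fails if its nonlinearities are replaced by $\partial_tu_1\partial_tu_2$, although the cones share only two rays. In the plane, Theorems 1.1 and 1.3 show that this coupling admits small blow-up solutions whenever the cones meet.

*Remark 1.4.* The data are specially constructed. We do not claim that blow-up is generic among data, or that the lifespan bounds are optimal. For tangent cones we cover an open set of couplings, not all those satisfying (1.2).

### 1.4. Main ideas and plan of the paper

- *Step (i): amplification.* A pulse of $u_2$ of very high frequency $\lambda$ that travels along the common ray never leaves the front of $u_1$. It is amplified by $\exp\int\frac12Q_2(\partial u_1,\zeta_2)\,dt$. This factor is $e^{c\varepsilon\sqrt t}$ in the plane and $e^{c\varepsilon^2\log^2t}$ for (1.3). Diffraction is negligible when $\lambda$ is a large power of $t$, so the gain can exceed any power of $\lambda$.

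- *Step (ii): alternation.* Because the cones cross, the amplified pulse has almost no effect on $u_1$. It does amplify a much thinner pulse of $u_1$, and so on. All the pulses live on one time interval, and their initial data have a sum in $C^\infty$.

- *Step (iii): errors.* We need a linearized energy estimate whose growth rate is almost exactly that of the pulse. We must also show that a pulse does not amplify its own error. For this we use its thinness and the regularity of the error in one direction.

- *Step (iv): tangency.* Here the pulse would react resonantly on $u_1$, so we argue differently. We expand a solution in the real exponentials $e^{nt}$, show that all coefficients are positive, and apply Pringsheim's theorem.

Building a singularity from layers, each amplified by the previous one, is an idea used by Córdoba and Martínez-Zoroa [4] for the forced Euler equations. Our weights are variants of Alinhac's ghost weight [1]. Step (iv) is related to John's iteration [7] and to the positivity argument of Montgomery-Smith [14].

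Section 2 reduces Theorems 1.1 and 1.2 to two propositions, which are proved in Sections 3 and 4. Section 5 is independent of these and proves Theorem 1.3.

## 2. An induction divided into two propositions

### 2.1. Notation

Fix the crossing ray. Multiplying the unknowns by constants, we arrange that

$$
Q_1(\zeta_1,\zeta_2)=Q_2(\zeta_1,\zeta_2)=2 .
$$

In (1.3) the factor for $u_1$ is positive, so rescaling $\phi$ keeps the source $(\partial_t\phi)^2$.

Put $y_a=t-\xi_a\cdot x$ for $a=1,2$. If $d=3$, put $y_3=n\cdot x$, where $n\perp v$ is not parallel to $\xi_1-\xi_2$. Then $(t,y)$ are linear coordinates and the ray is $\{y=0\}$. The coordinate vector fields are $L=\partial_t+v\cdot\nabla$ and the spatial derivatives $D_j=\partial/\partial y_j$. We keep $\partial_t=L+D_1+D_2$ for the derivative at fixed $x$. We write $u(t,0)$ for the value on the ray.

The principal symbol of $\Box_a$ pairs $dy_a$ with $dy_j$ to give $Ly_j=0$. Hence

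$$
\Box_a=L^2+2L(D_1+D_2)-P_a(D), \tag{2.1}
$$

where the quadratic form $P_a$ does not contain $D_a$. Let $|\cdot|_a^2$ be the symbol of the spatial part of $\Box_a$, and let $b=3-a$. The coefficient of $D_b^2$ in $P_a$ is $\kappa_a=|\xi_b|_a^2-1$. It is positive by the Cauchy–Schwarz inequality, because $\xi_b\cdot v=1$ and $\xi_b\neq\xi_a$.

The *good derivatives* for the wave $a$ are $\bar\partial_ah=(Lh,(D_jh)_{j\ne a})$. Define

$$
e_a(h)=(\partial_th)^2+|\nabla h|_a^2,\qquad \bar e_a(h)=|\nabla h+\xi_a\partial_th|_a^2\simeq|\bar\partial_ah|^2 .
$$

For a Lipschitz weight $\varpi(t,y_a)$, integration by parts gives

$$
\frac d{dt}\int\varpi\,e_a(h)\,dx=\int\Big(2\varpi\,\partial_th\,\Box_ah+(L\varpi)\,e_a(h)+(D_a\varpi)\,\bar e_a(h)\Big)dx. \tag{2.2}
$$

To treat both theorems at once we consider

$$
\Box_au_a=Q_a(\partial u_1,\partial u_2)+F_a \tag{2.3}
$$

on $[0,T]\times\mathbb R^d$. Here $F=0$ if $d=2$, and $F=((\partial_t\phi)^2,0)$ if $d=3$. Solutions are smooth and compactly supported in $x$. The linearization at $u$ is

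$$
(\mathcal Lh)_a=\Box_ah_a-Q_a(\partial h_1,\partial u_2)-Q_a(\partial u_1,\partial h_2).
$$

### 2.2. The induction hypothesis

Let $C_0=|\zeta_1|+|\zeta_2|+2$. Let $\sigma>0$ be a small absolute constant, fixed in Section 4. Let $(b_j)$ be a sequence with $\sup_t\|\partial^\alpha F\|_2\le b_{|\alpha|}$. We always take $b_j$ at least as large as the constants $C_j$ in (2.4), which depend only on the operators and on two fixed cutoff functions.

**Definition 2.1.** A solution $u$ of (2.3) on $[0,T]$ is a *$(K,\lambda)$-amplifier for the second wave* if there is a continuous $m\geq0$ with $\int_0^Tm\,dt=K\log\lambda$ such that the following hold.

- **(A1)** $1\le T\le\lambda^\sigma$, $\ |\partial u|+|\nabla\partial u|\le\lambda^\sigma$, and $\|\partial u(0)\|_{H^j}\le b_j\lambda^{\sigma(j+1)}$ for all $j$.
- **(A2)** $\int_0^T\|\partial u\|_\infty dt\le C_0K\log\lambda$, and $\int_0^T\big|\tfrac12Q_2(\partial u_1(t,0),\zeta_2)-m(t)\big|\,dt\le\sigma\log\lambda$.
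- **(A3)** If $\mathcal Lh=0$ and $0\le s\le t\le T$, then $\|\partial h(t)\|_2\le\lambda^\sigma\exp\big(\int_s^tm\big)\|\partial h(s)\|_2$.

Amplifiers for the first wave are defined by exchanging the roles of the two waves.

**Proposition 2.1.** *For each integer $K\ge10$ there are a sequence $(b_j)$ and a solution $\phi^0$ of $\Box_1\phi^0=0$, with smooth data in the unit ball, with the following property. For every small $\varepsilon$, the solution below is a $(K,T^{1/\sigma})$-amplifier for the second wave, for some $T\ge1/\varepsilon$.*

- *If $d=2$: $u=(\varepsilon\phi^0,0)$, and $T\le C\varepsilon^{-2}\log^2(1/\varepsilon)$.*
- *If $d=3$: $\phi=\varepsilon\phi^0$ and $u=(\varepsilon^2\psi,0)$, where $\Box_1\psi=(\partial_t\phi^0)^2$ with zero data, and $T\le e^{C/\varepsilon^2}$.*

**Proposition 2.2.** *Fix $(b_j)$. For each integer $K\ge10$ there are $R_K\ge2$ and $\lambda^*_K\ge2$ with the following property. Let $\lambda\ge\lambda_K^*$ and $K'\in\{K,K+1\}$, and let $u$ be a $(K,\lambda)$-amplifier for one wave. Then there is a $(K',\lambda^{R_K})$-amplifier $U$ for the other wave, with the same $T$ and $F$. The data of $U-u$ are supported in the unit ball, and*

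$$
\|\partial(U-u)(0)\|_{H^j}\le C_j\lambda^{j+1-K}\quad(j\ge0),\qquad \sup_{t\le T}\|\partial(U-u)(t)\|_2\le\lambda^{-1/2}. \tag{2.4}
$$

### 2.3. Proof of Theorems 1.1 and 1.2

Let $K_0=N+10$. Let $u^{(0)}$ be given by Proposition 2.1, with $\varepsilon$ so small that $\lambda_0=T^{1/\sigma}\ge\lambda^*_{K_0}$. Define $\lambda_{n+1}=\lambda_n^{R_{K_n}}$. Put $K_{n+1}=K_n+1$ if $\lambda_{n+1}\ge\lambda^*_{K_n+1}$, and $K_{n+1}=K_n$ otherwise. Then $\lambda_n\ge\lambda^*_{K_n}$ for all $n$, and $K_n\to\infty$.

Proposition 2.2 gives $(K_n,\lambda_n)$-amplifiers $u^{(n)}$ on $[0,T]$. By (2.4) and $K_n\to\infty$, their data converge in every $H^j$. The limit is smooth and supported in the unit ball. Its $H^N$ norm is $O(\varepsilon)$, since $\lambda_0\ge1/\varepsilon$.

Let $u$ be the solution with the limiting data. If $T_*>T$, continuous dependence would bound $\partial u^{(n)}$ uniformly on $[0,T]\times\mathbb R^d$. But (A2) gives

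$$
\int_0^T\|\partial u^{(n)}\|_\infty dt\ge c\,(K_n-\sigma)\log\lambda_n\to\infty .
$$

Hence $T_*\le T$.

For $t<T_*$, continuous dependence and (2.4) give $\|\partial(u-u^{(0)})(t)\|_2\le\sum_n\lambda_n^{-1/2}\le C\varepsilon$. This is the energy bound in Theorem 1.1. Replacing $\varepsilon$ by a constant multiple completes both proofs. ∎

## 3. Energy estimates and the first amplifier

### 3.1. Higher derivatives

**Lemma 3.1.** *Let $u$ solve (2.3) on $[0,t]$ with $t\le T$, and let $D$ be one of the $D_j$. For all $N$,*

$$
\|D^N\partial u(t)\|_2\le C_N\,e^{C\int_0^t\|\partial u\|_\infty}\sum_{j\le N}\big(1+T\|D\partial u\|_{L^\infty_{t,x}}\big)^{N-j}\big(\|D^j\partial u(0)\|_2+Tb_j\big),
$$

*where $C$ does not depend on $N$.*

*Proof.* Let $E_j^2=\sum_a\int e_a(D^ju_a)$. In $D^jQ_a$, the two terms with all derivatives on one factor have $L^2$ norm at most $C\|\partial u\|_\infty E_j$.

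Every other term has at least one $D$ on each factor. The one-dimensional Gagliardo–Nirenberg inequality, applied to $D\partial u$ on lines in the direction $D$, bounds these terms by $C_j\|D\partial u\|_\infty E_{j-1}$. Thus, with $E_{-1}=0$,

$$
E_j'\le C\|\partial u\|_\infty E_j+C_j\|D\partial u\|_\infty E_{j-1}+C_jb_j .
$$

Use the integrating factor and induct on $j$. ∎

### 3.2. The sharp linearized growth rate

**Lemma 3.2.** *For each $K$ there is $\delta_K\in(0,1)$ with the following property. Let $M=\int_0^Tm=K\log\lambda\ge1/\delta_K$. Suppose that there are:*

- *a function $p$ with $|p(t,y)|\le m(t)=p(t,0)$;*
- *a Lipschitz function $\Phi(t,y_2)$ with values in $[0,H]$, nondecreasing in $y_2$, such that $D_2\Phi\ge\gamma(t)>0$ almost everywhere on $\{p\ne0\}$.*

*Suppose also that, with suprema taken over all $y$,*

$$
\Theta:=H+\int_0^T\Big(\frac{m^2}\gamma+\|L\Phi\|_\infty+\sup|\partial u_1-p\zeta_1|+e^H\sup|\partial u_2|\Big)dt\le\delta_KM .
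$$

*Then (A2) and (A3) hold.*

*Proof.* Write $\delta=\delta_K$. Since $Q_2(\zeta_1,\zeta_2)=2$, (A2) is immediate for small $\delta$.

For (A3), let $\mathcal Lh=0$ and $\eta=\sqrt\delta\,e^{-H}$, and put

$$
\mathcal E=\int\big(\eta^2e_1(h_1)+e^{-2\Phi}e_2(h_2)\big)dx .
$$

From $\partial h_2=(D_2h_2)\zeta_2+O(|\bar\partial_2h_2|)$ we get

$$
2\,\partial_th_2\,Q_2(p\zeta_1,\partial h_2)=2p\,e_2(h_2)+O\big(|p|\,|\bar\partial_2h_2|\,|\partial h_2|\big).
$$

The last term of (2.2) is nonpositive, and on $\{p\neq0\}$ it is at most $-c\gamma e^{-2\Phi}|\bar\partial_2h_2|^2$. It absorbs the error above at the cost of $Cm^2\gamma^{-1}\mathcal E$. Estimating the remaining terms directly,

$$
\frac{\mathcal E'}{\mathcal E}\le2m+C\Big(\frac{m^2}\gamma+\|L\Phi\|_\infty+\|\partial u_1-p\zeta_1\|_\infty+\eta e^H\|\partial u_1\|_\infty+\eta^{-1}\|\partial u_2\|_\infty\Big).
$$

The integral of the bracket is at most $C\sqrt\delta M$. The norms $\mathcal E^{1/2}$ and $\|\partial h\|_2$ differ by a factor at most $C\delta^{-1/2}e^H\le e^{C\sqrt\delta M}$. So (A3) holds once $C\sqrt\delta K\le\sigma$. ∎

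### 3.3. Proof of Proposition 2.1

We use the classical radiation field [6, §6.2]. Let $\Box_1\phi^0=0$ with data $(f,g)\in C_c^\infty$, and write $x=r\omega$. Then, uniformly in $x$,

$$
t^{\frac{d-1}2}\partial\phi^0(t,x)-W(t-r,\omega)(1,-\omega)\to0\qquad(t\to\infty).
$$

Here, for a constant $c_d\neq0$,

$$
W(q,\omega)=\operatorname{Re}\int_0^\infty e^{isq}s^{\frac{d-1}2}\mathcal A(s\omega)\,ds,\qquad \mathcal A(\xi)=c_d\big(\hat g(-\xi)+i|\xi|\hat f(-\xi)\big),
$$

and $W\to0$ uniformly as $|q|\to\infty$.

*Choice of $\phi^0$.* For any small $\delta>0$ we can arrange that

$$
W(0,v)\ge1,\qquad|W|\le1+\delta,\qquad|W|\le\delta\ \text{ for }|\omega-v|\ge\delta/2. \tag{3.1}
$$

Indeed, every $\mathcal A\in C_c^\infty(\mathbb R^d\setminus0)$ comes from real Schwartz data. Take $\mathcal A(s\omega)=\mathcal A_1(s)\mathcal A_2(\omega)\ge0$, with $\mathcal A_2$ maximal at $v$ and supported in $|\omega-v|<\delta/2$. Normalize it so that $W(0,v)=1+\delta/2$.

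Truncating the data far away changes $W$ by less than $\delta/2$. Finally, a multiple of $\phi^0(Rt,Rx)$ has radiation field $W(Rq,\omega)$, and its data lie in the unit ball for large $R$.

*Asymptotics of $u_1$.* Put

$$
\begin{aligned}
&m=\varepsilon(2+t)^{-1/2},&&\widetilde W=W&&\text{if }d=2,\\
&m=\varepsilon^2\frac{\log(2+t)}{2(2+t)},&&\widetilde W=W^2&&\text{if }d=3 .
\end{aligned}
$$

We claim that, uniformly in $x$ and $\varepsilon$,

$$
\partial u_1=m(t)\big(\widetilde W(t-r,\omega)(1,-\omega)+o(1)\big)\qquad(t\to\infty). \tag{3.2}
$$

Only $d=3$ needs proof. Let $\Gamma$ denote the Klainerman vector fields of $\Box_1$. The energy estimate and the Klainerman–Sobolev inequality give

$$
|\partial\Gamma^\alpha\psi|\le C_\alpha\frac{\log(2+t)}{(1+t)(1+|t-r|)^{1/2}} .
$$

So it suffices to consider a strip $|t-r|\le q_0$. There $\Gamma^\alpha\psi=O(t^{-1}\log t)$, because $\psi=0$ for $r\ge t+1$. Hence the derivatives of $\psi$ tangent to the outgoing cones are $O(t^{-2}\log t)$, and

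$$
(\partial_t+\partial_r)(\partial_t-\partial_r)(r\psi)=r(\partial_t\phi^0)^2+r^{-1}\Delta_\omega\psi=t^{-1}\big(W^2+o(1)\big).
$$

Integrating along outgoing rays gives (3.2).

*Application of Lemma 3.2.* Let $[\,\cdot\,]$ denote truncation to $[-1,1]$, and let $\varrho(t)=|\xi_2|\,\delta(2+t)$. Define

$$
p=m\,[\widetilde W(t-r,\omega)]\,\mathbf 1_{|x-tv|\le\delta(2+t)},\qquad \gamma=\delta^{-1/2}m,\qquad \Phi=\gamma\min\{(y_2+\varrho)_+,\,2\varrho\}.
$$

By (3.1) and (3.2), $\sup|\partial u_1-p\zeta_1|\le C\delta m$ for $t\ge t_\delta$. For $t\le t_\delta$ it is at most $C_\delta m$. Since $|m'|\le Cm/(2+t)$, we also have

$$
m^2/\gamma+|L\Phi|\le C\sqrt\delta\,m,\qquad H\le C\sqrt\delta\sup_{t\le T}(2+t)m(t)\le C\sqrt\delta M .
$$

As $u_2=0$, it follows that $\Theta\le C\sqrt\delta M$ for large $T$, with $C$ independent of $\delta$. Fix $\delta$ so that $C\sqrt\delta\le\delta_K$.

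Choose $T$ as the large solution of $\int_0^Tm=(K/\sigma)\log T$. Then $T\simeq\varepsilon^{-2}\log^2(1/\varepsilon)$ if $d=2$, and $\log T\simeq\varepsilon^{-2}$ if $d=3$. With $\lambda=T^{1/\sigma}$, Lemma 3.2 gives (A2) and (A3). Condition (A1) and the bound on $F$ hold for a sequence $(b_j)$ depending only on $\phi^0$. ∎

## 4. Adding one pulse

This section proves Proposition 2.2. The argument is symmetric in the two waves, so let $u$ be an amplifier for the second wave.

We write $X\lesssim Y$ if $X\le C_K\lambda^{C\sigma}Y$. Here $C_K$ may depend on $K$ and $(b_j)$, but the exponent $C$ is absolute. We fix $\sigma$ so that each of the finitely many such exponents satisfies $C\sigma<1/100$. We then take $\lambda$ large depending on $K$. Put

$$
M=K\log\lambda,\qquad M'=K'R_K\log\lambda,\qquad\ell=\lambda^{-1/3},\qquad\mu(t)=\exp\Big(-\int_t^Tm\Big).
$$

The number $R_K\ge2/\sigma$ is chosen in §4.4 and depends only on $K$. The function $\mu$ increases from $\lambda^{-K}$ to $1$.

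### 4.1. The approximate solution

We first show that

$$
|\partial^\alpha\partial u|\lesssim1\qquad(|\alpha|\le3). \tag{4.1}
$$

By Lemma 3.1, (A1) and (A2), $\|\partial u\|_{H^N}\le C_N\lambda^{CK+\sigma(2N+2)}$. For large $N=N(K)$ this is at most $C_N\lambda^{3\sigma N}$. Sobolev embedding and interpolation with $|\partial u|\le\lambda^\sigma$ give (4.1) for spatial derivatives. The equation then gives the time derivatives.

Let $g_a(t)=Q_a(\partial u_1(t,0),\zeta_2)$. Define $A(t)>0$ by

$$
2A'=g_2A,\qquad\int_0^TA\,dt=M'.
$$

By (A2), $A(t)/A(T)$ lies between $\lambda^{-\sigma}\mu(t)$ and $\lambda^\sigma\mu(t)$. Since $|g_2|\le C\lambda^\sigma$ and $1\le T\le\lambda^\sigma$, we have $c\lambda^{-\sigma}A(T)\le M'\le\lambda^{2\sigma}A(T)$. Therefore

$$
\mu\lesssim A,\qquad A+|A'|+|A''|\lesssim\mu. \tag{4.2}
$$

Let $\hat y=(y_j)_{j\neq2}$. Fix $\chi\in C_c^\infty(\{|\hat y|<1\})$ with $0\le\chi\le\chi(0)=1$. Fix $\Psi\in C_c^\infty(-1,1)$ with $|\Psi''|\le\Psi''(0)=1$. Define

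$$
\begin{aligned}
w_2&=\lambda^{-1}A(t)\,\chi(\hat y/\ell)\,\Psi'(\lambda y_2),\\
w_1&=-\kappa_1^{-1}\lambda^{-2}g_1(t)A(t)\,\chi(\hat y/\ell)\,\Psi(\lambda y_2),\\
p&=D_2w_2=A(t)\,\chi(\hat y/\ell)\,\Psi''(\lambda y_2).
\end{aligned}
$$

The definition of $w_1$ uses $\kappa_1\ne0$, that is, the crossing of the cones.

Let $Z=(\ell D_{\hat y},\lambda^{-1}D_2)$ and $\nu=(\lambda\ell^{1-d})^{1/2}$. At a fixed time, set

$$
\|f\|_X=\nu\sum_{|\alpha|\le3}\|Z^\alpha f\|_2 .
$$

This is the $H^3$ norm in the variables $(\hat y/\ell,\lambda y_2)$. So $X$ is an algebra and $|f|+|Zf|\le C\|f\|_X$, uniformly in $\lambda$. From (2.1), (4.1) and (4.2),

$$
\begin{aligned}
&\|\partial w_1\|_X+\|\partial w_2-p\zeta_2\|_X\lesssim\lambda^{-2/3}\mu,\\
&\|\Box_1w_1-g_1p\|_X+\|\Box_2w_2-g_2p\|_X\lesssim\lambda^{-1/3}\mu .
\end{aligned}\tag{4.3}
$$

For the second line, note that $-\kappa_1D_2^2w_1=g_1p$ and $2LD_2w_2=g_2p$. The largest remaining term is $P_2(D)w_2$. It contains no $D_2$, so it has size $\lambda^{-1}\ell^{-2}A$.

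On the support of $p$ we have $|y|\le C\ell$. Hence (4.1) gives $\|(\partial u-\partial u(t,0))p\|_X\lesssim\ell\mu$. With $Q=(Q_1,Q_2)$, the residual $\mathcal R=\mathcal Lw-Q(\partial w_1,\partial w_2)$ therefore satisfies

$$
\|\mathcal R\|_X\lesssim\lambda^{-1/3}\mu. \tag{4.4}
$$

### 4.2. The bootstrap assumption

Let $U$ solve (2.3) with the data of $u+w$, and write $U=u+w+\rho$. Then $\rho$ has zero data and

$$
\mathcal L\rho=Q(\partial\rho_1,\partial w_2)+Q(\partial w_1,\partial\rho_2)+Q(\partial\rho_1,\partial\rho_2)-\mathcal R. \tag{4.5}
$$

Assume that $U$ exists on $[0,t_*]\subset[0,T]$ and that

$$
B:=\sup_{t\le t_*}\mu(t)^{-1}\|\partial\rho(t)\|_X\le\lambda^{-1/10}. \tag{4.6}
$$

Define

$$
\mathcal F=\nu\sum_{|\alpha|\le3}\int_0^{t_*}\mu^{-1}\|\mathcal LZ^\alpha\rho\|_2\,dt .
$$

By (A3) and Duhamel's formula, $B\lesssim\mathcal F$.

The fields $Z$ commute with $\Box_a$, and each $Z$ falling on $\partial u$ gains a factor $\ell$. So (4.3)–(4.5) give

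$$
\mathcal F\lesssim\lambda^{-1/3}+\lambda^{-1/3}B+B^2+I, \tag{4.7}
$$

where

$$
I=\nu\sum_{|\alpha|\le3}\int_0^{t_*}\mu^{-1}\|\partial Z^\alpha\rho_1\|_{L^2(|y_1|\le\ell,\ |y_2|\le1/\lambda)}\,dt .
$$

The term $I$ comes from $Q(\partial\rho_1,\partial w_2)$. Treating it by Gronwall's inequality would cost a factor $e^{CM'}$, which is too large.

### 4.3. The error inside the pulse

Fix $h=Z^\alpha\rho_1$ with $|\alpha|\le3$. Let $\Pi$ be the Fourier projection onto frequencies of size at least $\lambda^{1/2}$ in the variable $y_1$. We split $\partial h$ into $\bar\partial_1h$, $(1-\Pi)D_1h$ and $\Pi D_1h$.

*The good derivatives.* Use (2.2) with $a=1$ and $\varpi=\mu(t)^{-2}(2-[y_1/\ell])$, where $[\,\cdot\,]$ is again truncation to $[-1,1]$. Then $L\varpi\le0$ and $D_1\varpi=-\ell^{-1}\mu^{-2}\mathbf 1_{|y_1|\le\ell}$. Also $\nu\int\mu^{-1}\|\Box_1h\|_2\,dt\lesssim\mathcal F+B\lesssim\mathcal F$. Hence

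$$
\frac{\nu^2}\ell\int_0^{t_*}\mu^{-2}\|\bar\partial_1h\|^2_{L^2(|y_1|\le\ell)}\,dt\lesssim\mathcal F^2 .
$$

By the Cauchy–Schwarz inequality in $t$, this part contributes $\lesssim\ell^{1/2}\mathcal F$ to $I$.

*Low frequencies in $y_1$.* Let $f=(1-\Pi)D_1h$. Then $\|D_2f\|_2\le C\lambda^{1/2}\|D_2h\|_2$. The trace inequality in $y_2$ gives

$$
\|f\|^2_{L^2(|y_2|\le1/\lambda)}\le C\lambda^{-1}\|f\|_2\|D_2f\|_2\le C\lambda^{-1/2}\|\partial h\|_2^2 .
$$

This part contributes $\lesssim\lambda^{-1/4}B$.

*High frequencies in $y_1$.* By (4.2), (4.3) and (4.6), on $[0,t_*]$ we have

$$
|\partial U|\le|\partial u|+CA,\qquad|D_1\partial U|\lesssim\ell^{-1},\qquad|\nabla\partial U|\lesssim\lambda. \tag{4.8}
$$

In particular $\int_0^{t_*}\|\partial U\|_\infty dt\le C(M+M')$.

We also have $\|D_1^j\partial U(0)\|_2\le C_j(1+b_j)\ell^{-j-1}$. Apply Lemma 3.1 to $U$ and to $u$, and use the explicit formula for $w$. For every $N$ this gives

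$$
\|D_1^N\partial\rho\|_2\le C_{N,K}\,\lambda^{2N/5+k},\qquad\|\partial\rho\|_{H^6}\le C_K\lambda^k .
$$

The exponent $k$ depends on $K$ but not on $N$, because the constant in the exponential of Lemma 3.1 does not depend on $N$. Therefore

$$
\|\Pi\partial\rho\|_{H^3}^2\le C\|\Pi\partial\rho\|_2\|\partial\rho\|_{H^6}\le C_{N,K}\,\lambda^{2k-N/10}.
$$

Recall that $\mu\ge\lambda^{-K}$ and $\nu\le\lambda$. For large $N=N(K)$, this part contributes $\lesssim\lambda^{-1}$.

Insert the three bounds and (4.6) into (4.7). We get $\mathcal F\lesssim\lambda^{-1/5}+\lambda^{-1/6}\mathcal F$, and so

$$
B\lesssim\mathcal F\lesssim\lambda^{-1/5}.
$$

This improves (4.6). Since $\partial U$ stays bounded, $U$ exists on all of $[0,T]$ and satisfies (4.6) and (4.8) there.

### 4.4. The new amplifier

At $t=0$, the functions $A$ and $g_1A$ and their first derivatives are $\lesssim\lambda^{-K}$, hence at most $\lambda^{1-K}$. This gives the first bound in (2.4), with $C_j$ depending only on $\chi$, $\Psi$ and the operators. The data of $w$ are supported in $|y|\le C\ell$. The second bound in (2.4) follows from $\|\partial(w+\rho)\|_2\lesssim\nu^{-1}\le\lambda^{-2/3}$.

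Let $\lambda'=\lambda^{R_K}$, so that $(\lambda')^\sigma\ge\lambda^2$. Then (4.8), (2.4) and $b_j\ge C_j$ give (A1) for $U$ and $\lambda'$.

Finally, apply Lemma 3.2 to $U$, with the two waves exchanged. Take $A$ as the rate, the function $p$ of §4.1, and

$$
\Phi=1+[y_1/\ell],\qquad H=2,\qquad\gamma=\ell^{-1}.
$$

We have $|p|\le A=p(t,0)$ and $\int_0^TA=K'\log\lambda'$. By (A2) for $u$, (4.2), (4.3) and (4.6),

$$
\Theta\le3+C\int_0^T\|\partial u\|_\infty dt\le CK\log\lambda\le CR_K^{-1}M'
$$

for large $\lambda$, where $C$ does not depend on $R_K$. We take $R_K\ge C/\min(\delta_K,\delta_{K+1})$. Then (A2) and (A3) hold for $U$. This proves Proposition 2.2. ∎

## 5. The tangential case

We prove Theorem 1.3, first for $d=3$. Rescaling $u_1$ and $u_2$, we may assume that $\beta_1=\beta_2=1$.

### 5.1. A series with positive coefficients

Let $r_1=|x|$, $r_2=|(x_i/c_i)_i|$, $J_1=1$ and $J_2=c_2c_3$. The kernel

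$$
Y_{a,n}=\frac{n\,e^{-nr_a}}{4\pi J_ar_a}
$$

satisfies $\Box_a\big(n^{-1}e^{nt}\,Y_{a,n}*G\big)=e^{nt}G$.

Let $U_{a,1}$ be smooth, positive, and equal to $e^{-r_a}/r_a$ for $|x|\ge1$. For $n\ge2$ define

$$
U_{a,n}=Y_{a,n}*F_{a,n},\qquad F_{a,n}=\sum_{j+k=n}Q_a\Big(\big(U_{1,j},\tfrac1j\nabla U_{1,j}\big),\big(U_{2,k},\tfrac1k\nabla U_{2,k}\big)\Big).
$$

Then

$$
\sum_{n\ge1}\varepsilon^n\,n^{-1}e^{nt}U_{a,n}(x) \tag{5.1}
$$

solves (1.1) in $|x|>1$, order by order in $\varepsilon$. Put $G_n=\sum_{j+k=n}U_{1,j}U_{2,k}$.

**Lemma 5.1.** *If $\vartheta$ is small, there are positive constants $\Lambda,c,C,C_j,p_j$ such that*

$$
U_{a,n}>0,\qquad|\nabla U_{a,n}|\le\Lambda nU_{a,n},\qquad|\nabla^jU_{a,n}|\le C_jn^{p_j}C^ne^{-cn|x|}
$$

*for $n\geq1$, and $\frac12G_n\le F_{a,n}\le2G_n$ for $n\ge2$.*

*Proof.* Choose $\Lambda\ge4\max_a\|\nabla r_a\|_\infty$ so that the gradient bound holds for $n=1$. Assume positivity and the gradient bound for all indices below $n$. Then

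$$
|\nabla G_n|\le\Lambda nG_n,\qquad|F_{a,n}-G_n|\le\eta G_n,\qquad\eta=(1+\Lambda^2)\vartheta .
$$

Write $Y=Y_{a,n}$ and $G=G_n$. Let $Y^\flat=Y\,r_a/(r_a+1/n)$. Then $0\le Y^\flat\le Y$ and $|\nabla Y^\flat|\le\frac12\Lambda nY^\flat$. Letting the derivative fall on $G$ in $(Y-Y^\flat)*G$, and on the kernel in $Y^\flat*G$, we get

$$
|\nabla(Y*G)|\le\Lambda n\big(Y*G-\tfrac12Y^\flat*G\big).
$$

On $\{r_a\ge1/n\}$ we have $Y^\flat\ge Y/2$ and $|\nabla Y|\le CnY$. On any translate of $\{r_a\le1/n\}$, the function $G$ varies by a bounded factor. Hence, with constants independent of $n$,

$$
Y^\flat*G\ge c_\Lambda\,Y*G,\qquad|\nabla Y|*G\le C_\Lambda n\,Y*G .
$$

It follows that

$$
U_{a,n}\ge(1-\eta)\,Y*G,\qquad|\nabla U_{a,n}|\le n\big(\Lambda-\tfrac12\Lambda c_\Lambda+C_\Lambda\eta\big)\,Y*G .
$$

For small $\vartheta$ this closes the induction.

Now choose $c$ with $r_a\ge2c|x|$, so that $\int Y_{a,n}e^{cn|x|}dx\le C$. The numbers $S_n=\max_a\sup_xe^{cn|x|}U_{a,n}$ satisfy $S_n\le C\sum_{j+k=n}S_jS_k$. Thus all the convolutions converge, and $S_n\le C^n$ by comparison with the Catalan numbers.

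This gives the cases $j=0,1$ of the last bound. For higher $j$, apply interior elliptic estimates on balls of radius $1/n$ to the equation for $U_{a,n}$. Since $F_{a,n}$ contains only first derivatives, each application gains half a derivative in the Hölder scale and costs only a power of $n$. ∎

### 5.2. Growth along the tangent ray

**Lemma 5.2.** *For $s>4$,*

$$
\limsup_{n\to\infty}\big(e^{ns}U_{1,n}(s,0,0)\big)^{1/n}\ge c\log(s/4).
$$

*Proof.* Write $x=(x_1,x')$. Since $c_1=1$, there is $b>0$ such that $r_a\le x_1+b|x'|^2/(2x_1)$ for $x_1>0$ and both values of $a$. This is where tangency is used. It follows that

$$
\frac{e^{n(x_1-r_a)}}{r_a}\ge\mathcal G_n(x):=\frac1{x_1}\exp\Big(-\frac{bn|x'|^2}{x_1}\Big)\qquad(x_1\ge1/n). \tag{5.2}
$$

These Gaussians satisfy

$$
\mathcal G_n^2=x_1^{-1}\mathcal G_{2n},\qquad n\,\mathcal G_n(s,\cdot)*\mathcal G_n(s',\cdot)=\frac\pi b\,\mathcal G_n(s+s',\cdot). \tag{5.3}
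$$

We show that for $n=1,2,4,\dots$ and $a=1,2$,

$$
e^{nx_1}U_{a,n}\ge\alpha_n\big(\log(x_1/s_n)\big)^{n-1}\mathcal G_n\qquad(x_1\ge s_n). \tag{5.4}
$$

By (5.2), this holds for $n=1$ with $\alpha_1=s_1=1$.

Assume it for $n$, and put $s_{2n}=s_n/(1-\frac1{2n})$. By Lemma 5.1, $F_{a,2n}\ge\frac12U_{1,n}U_{2,n}$ everywhere. In the convolution defining $U_{a,2n}(x)$, keep only the source points whose first coordinate lies between $s_n$ and $(1-\frac1{2n})x_1$. For $x_1\ge s_{2n}$, (5.2) and (5.3) give

$$
e^{2nx_1}U_{a,2n}\ge c\,\alpha_n^2\,\mathcal G_{2n}\int_{s_n}^{(1-\frac1{2n})x_1}\big(\log(s/s_n)\big)^{2n-2}\frac{ds}s .
$$

This implies (5.4) for $2n$, with $\alpha_{2n}=c\alpha_n^2/(2n)$.

Finally, $s_n\le\prod_{k\ge1}(1-2^{-k})^{-1}<4$. Also $n^{-1}\log\alpha_n$ is a partial sum of the convergent series $\sum_{k\geq1}2^{-k}\log(c2^{-k})$. The lemma follows. ∎

### 5.3. Proof of Theorem 1.3

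Let $T=e^{C_1/\varepsilon}$, with $C_1$ to be chosen, and let $x_0=(T+2,0,0)$. Let $\mathcal K$ be the convex hull of $\{r_1\le1\}\cup\{r_2\le1\}$. The set

$$
\mathcal D=\{(t,x):0\le t\le T,\ x\in x_0+(T-t)\mathcal K\}
$$

is a domain of dependence for both operators. It lies in $\{x_1\ge t+2\}$, because $c_1=1$.

Let $f_\tau$ be the Cauchy data of (5.1) at $t=0$, with $\tau$ in place of $\varepsilon$, multiplied by a cutoff. We take the cutoff to be a dilate of a fixed bump function that equals $1$ near the base of $\mathcal D$. By Lemma 5.1, $f_\tau$ is analytic in $\tau$ near $0$, with values in every Sobolev space, on an interval independent of $T$. It satisfies the pointwise bounds of the theorem for $0\le\tau\le\varepsilon$.

Suppose that for every $\tau\in[0,\varepsilon]$ the solution $u^\tau$ with data $f_\tau$ is smooth on $[0,T]$. Duhamel's formula is a quadratic equation in $C([0,T];H^4)\cap C^1([0,T];H^3)$. Its linearization is invertible, by the linear energy estimate. The analytic implicit function theorem shows that

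$$
\tau\mapsto\partial_tu_1^\tau(T,x_0)
$$

is real analytic on $[0,\varepsilon]$.

The Taylor coefficients of $u^\tau$ at $\tau=0$ solve, in $\mathcal D$, the same linear Cauchy problems as the coefficients of (5.1). So they coincide there, and the Taylor series of the function above is

$$
\sum_{n\geq1}\tau^ne^{nT}U_{1,n}(x_0).
$$

Its coefficients are positive. By Lemma 5.2, its radius of convergence is at most $C/\log(T/4)$, which is less than $\varepsilon$ if $C_1$ is large. Pringsheim's theorem says that a power series with nonnegative coefficients is singular at the positive point of its circle of convergence. This contradicts analyticity on $[0,\varepsilon]$. Hence $T_*\le T$ for some $f_\tau$ with $0<\tau\le\varepsilon$.

For $d=2$, add a variable $x_3$ with $c_3=1$, and replace $U_{a,1}$ by its integral over $x_3$. All the $U_{a,n}$ are then independent of $x_3$. Lemma 5.1 holds with $|(x_1,x_2)|$ in place of $|x|$. By the gradient bound, the new $U_{a,1}$ dominates a constant multiple of the old one. So Lemma 5.2 holds with a smaller $\alpha_1$, and the argument above applies in $\mathbb R^2$. ∎
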